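\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ssl}{\operatorname{sl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Legendrian twist knots via fronts on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, Etnyre, Ng, and V\'ertesi classified Legendrian and transverse
twist knots. The hard part of their proof, listing the representatives that
do not destabilize, rests on a long case analysis of bypasses. We give a
shorter proof. Every Legendrian two-bridge knot has a front on a cylinder
that is the plat closure of a positive four-strand braid, and such a plat
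can be simplified until it spells out the negative continued fraction of the
knot. For twist knots the remaining plats are easy to count. The argument
also shows that every Legendrian two-bridge knot destabilizes to one of
maximal Thurston--Bennequin number.
\end{abstract}

\maketitle

\section{Introduction}

We work in the standard contact $S^3$, where the classification of
Legendrian knots is the same as in $\R^3$. Equality of Legendrian knots means
Legendrian isotopy, and $\St_\pm$ denotes the stabilization that changes
$(\tb,\rot)$ by $(-1,\pm1)$.

The twist knot $K_m$ consists of $m$ half twists, right-handed when $m>0$,
closed up by a clasp. It is the two-bridge knot with fraction $m+\frac12$.
Our indexing is that of \cite{ENV}: $K_{-2}$ and $K_1$ are the right- and
left-handed trefoils, $K_2=K_{-3}$ is the figure eight knot, and $K_0$ and
$K_{-1}$ are trivial. These small cases are Legendrian simple, meaning that
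$\tb$ and $\rot$ determine their representatives \cite{EF,EH}. Chekanov
\cite{Ch} showed that $K_{-4}$ is not. Epstein, Fuchs, and Meyer \cite{EFM}
extended this to $m\le-4$, and Ozsv\'ath and Stipsicz \cite{OS} found twist
knots that are not transversely simple. Etnyre, Ng, and V\'ertesi then
obtained the full classification. The purpose of this paper is to give a
simpler proof of it.

\begin{theorem}[Legendrian twist knots \cite{ENV}]\label{thm:main}
Let $m\ne-1$. Every oriented Legendrian knot of type $K_m$ is obtained by
zero or more stabilizations from one with maximal $\tb$. Those with maximal
$\tb$ are as follows.
\begin{enumerate}
\item If $m\ge-2$ is even, there is one, with $(\tb,\rot)=(-m-1,0)$.
\item If $m\ge1$ is odd, there are two, $\Lambda_\pm$, with
$(\tb,\rot)=(-m-5,\pm1)$. They satisfy $\St_-\Lambda_+=\St_+\Lambda_-$.
\item If $m=-2n-1\le-3$, there are $n$, with $(\tb,\rot)=(-3,0)$. They have
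the same image under $\St_+^a\St_-^b$ whenever $a+b>0$.
\item If $m=-2n\le-2$, there are $\lceil n^2/2\rceil$, with
$(\tb,\rot)=(1,0)$. Their images under $\St_+^a\St_-^b$ form
$\lceil n/2\rceil$ classes if exactly one of $a,b$ is positive, and one
class if both are.
\end{enumerate}
Thus $K_m$ is Legendrian simple exactly when $m\ge-3$.
\end{theorem}

\begin{theorem}[Transverse twist knots \cite{ENV}]\label{thm:trans}
If $m=-2n\le-4$, then $K_m$ has $\lceil n/2\rceil$ transverse representatives
with the maximal self-linking number $\ssl=1$. They agree after one
stabilization, and all other representatives are their iterated
stabilizations. The remaining twist knots are transversely simple. Their
maximal self-linking number is $-m-1$ for even $m\ge-2$, $-m-4$ for odd
$m\ge1$, $-1$ for $m=-1$, and $-3$ for odd $m\le-3$.
\end{theorem}

The main step applies to all two-bridge knots, and gives the following
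result, which appears to be new.

\begin{theorem}\label{thm:twobridge}
A Legendrian two-bridge knot that does not maximize $\tb$ is a
stabilization.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is the upper bound. In \cite{ENV}
it is obtained in three stages. A case analysis of bypasses normalizes a
sphere separating the clasp from the twists. The contact structure on a
genus two handlebody around the clasp is then determined. Finally the twists
are handled by the classification of Legendrian braids of Etnyre and
V\'ertesi \cite{EV}. F\"oldv\'ari and V\'ertesi \cite{FV} have recently
extended this method to get upper bounds for a family of double twist knots.

We need no separating sphere. Instead we shrink the two bridge balls until
they are standard, and accept whatever bypasses lie between them. If fronts
are drawn on a cylinder, each of these bypasses is a positive braid, with no
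cusps. The knot is therefore given by a positive word in four letters. A few
rewriting rules reduce the word to one whose syllables all have length at
least two, and Schubert's classification of two-bridge knots then determines
those lengths.

The idea of reading a Legendrian braid from its bypasses is due to Etnyre
and V\'ertesi \cite{EV}. Proposition~\ref{prop:layer} is a spherical version
of their theorem, which we prove directly. Ng \cite{Ng} used plat fronts and
continued fractions to compute the maximal $\tb$ of two-bridge links. Our
final count, with its letters $S$ and $Z$, follows \cite[Section~3]{ENV},
although we derive the required isotopies from the rewriting rules. For the
lower bounds we quote the same two results as \cite{ENV}: the invariance of
ruling counts and the theorem of Ozsv\'ath and Stipsicz. No result of
\cite{ENV} or \cite{EV} is assumed.

Section~\ref{sec:back} contains the background and the rewriting rules.
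Section~\ref{sec:count} deduces the classification from a normal form, which
is established in Section~\ref{sec:norm}.

\section{Background and Preliminary Moves}\label{sec:back}

\subsection{Convex surfaces}

We use the basic theory of convex surfaces and bypasses \cite{Gi91,Ho00}.
In particular, a convex sphere in a tight manifold has connected dividing
set. Contactomorphisms preserve coorientations. By Eliashberg \cite{El}, a
tight contact ball is determined by the characteristic foliation of its
boundary, and every contactomorphism of the standard $S^3$ is contact
isotopic to the identity. We also need the standard decomposition of a
product into bypasses.

\begin{theorem}[Giroux \cite{Gi00}, Honda \cite{Ho02}; see
{\cite[Section~2]{HT}}]\label{thm:bypass}
Let $P$ be a compact oriented surface. Let $\xi$ be a contact structure on
$P\times[0,1]$ that is vertically invariant near $\partial P\times[0,1]$ and
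makes $P\times\{0,1\}$ convex with Legendrian boundary. Then $\xi$ is
obtained from $P\times\{0\}$ by finitely many successive bypass attachments
from the front. Each attachment is determined by the isotopy class of its
attaching arc, and a trivial attachment is vertically invariant. These
statements hold up to isotopy and up to moving the surfaces through convex
surfaces.
\end{theorem}

\subsection{Fronts on a cylinder}\label{sub:cyl}

Write $S^3=\R^3\cup\{\infty\}$, with contact form
$dz+x\,dy-y\,dx=dz+r^2d\varphi$. Define
\[
2z+ir^2=e^{t+i\psi}\quad(0\le\psi\le\pi),\qquad
\theta=\varphi-\psi/2,\qquad p=-z/r^2 .
\]
The contact form becomes
\[
z\,dt+r^2d\theta=r^2(d\theta-p\,dt).
\]
A Legendrian knot missing the $z$-axis thus has a front on the cylinder
$\R\times S^1$, with $t$ horizontal, $\theta$ vertical, and slope $p$. The
usual Reidemeister moves apply. A front missing some line
$\theta=\text{const}$ lies in a Darboux chart and may be read as an ordinary
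planar front.

The level sets of $t$ are spheres transverse to the contact vector field
$\partial_t$, with dividing curve $p=0$. The reflection
$(t,\theta,p)\mapsto(-t,\theta,-p)$ extends to a contactomorphism of $S^3$.
Indeed, with $w=x+iy$ and $\zeta=2z+ir^2$, it is the Heisenberg inversion
$(w,\zeta)\mapsto(iw/\zeta,-1/\zeta)$. So every move below has a left--right
mirror image.

Two further moves come from crossing the axis and the origin; see
Figure~\ref{fig:moves}. The first is a form of the familiar move across the
binding of an open book, as in \cite{GL}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,line join=round]
\foreach \a in {0,3.8}{
 \draw[dashed] (\a,0)--(\a+3,0) (\a,2)--(\a+3,2);
 \foreach \h in {.4,1.1,1.4} \draw (\a,\h)--(\a+3,\h);}
\draw[thick] (0,.75)--(.9,.75) to[out=0,in=180] (2.1,1.8)--(3,1.8);
\node at (3.4,1) {$=$};
\draw[thick] (3.8,.75)--(5.9,.75) to[out=180,in=60] (5.25,0);
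\draw[thick] (5.25,2) to[out=240,in=0] (4.8,1.8)--(6.8,1.8);
\foreach \a in {8.5,11}
 \draw[dashed] (\a,0)--(\a+1.7,0) (\a,2)--(\a+1.7,2);
\draw[thick] (10.2,.5) to[out=180,in=0] (8.8,1) to[out=0,in=180] (10.2,1.5);
\node at (10.6,1) {$=$};
\draw[thick] (12.7,.5) to[out=180,in=0] (11.3,0);
\draw[thick] (12.7,1.5) to[out=180,in=0] (11.3,2);
\end{tikzpicture}
\caption{The moves of Lemma~\ref{lem:axis}. The dashed edges of each strip
are identified.}
\label{fig:moves}
\end{figure}

\begin{lemma}\label{lem:axis}
The following changes of a front are Legendrian isotopies.
\begin{enumerate}
\item Suppose that over some interval of $t$ one strand rises from level
$\theta_0$ to level $\theta_1<\theta_0+2\pi$, and the others are horizontal.
Replace it by a $Z$-shaped zigzag falling from $\theta_0$ to
$\theta_1-2\pi$. Symmetrically, replace a falling strand by a rising
$S$-shaped zigzag.
\item Suppose that over $t\le t_0$ the front is a single left cusp. Replace
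it by the left cusp that joins the same ends around the other side of the
cylinder.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $z<0$ put $s=-r^2/z=1/p$. The region $\{s\le s_0\}$ is a product
$D\times\R$, where $D$ is a disk with polar coordinates $(\sqrt s,\theta)$,
and its contact structure is $\ker(dt-s\,d\theta)$. The horizontal strands
miss this region. Take $s_0$ large. Draw the two fronts so that they agree
where the slope is at most $1/s_0$, and so that along each the slope
increases to a single maximum and then decreases. For the zigzag, put this
maximum halfway down the middle branch and keep the outer branches nearly
level.

The parts inside $D\times\R$ then project to embedded arcs in $D$. These
arcs agree near their ends and have the same integral
$\int s\,d\theta=\int dt$, so they cut off equal areas for
$ds\wedge d\theta$. An area-preserving isotopy fixed near $\partial D$
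carries one to the other, and it lifts to a Legendrian isotopy with fixed
ends. Rescaling $t$ confines this isotopy to the given interval.

(2) Consider the Legendrian lines
$\ell_\e=\{(\e,y,-\e y):y\in\R\}$. Along $\ell_\e$,
\[
e^{2t}=4\e^2y^2+(\e^2+y^2)^2,\qquad p=\frac{\e y}{\e^2+y^2}.
\]
For $\e\ne0$ the front is a single left cusp. Along it $\theta$ is monotone
and sweeps out one half of the circle or the other, according to the sign of
$\e$. Letting $\e$ pass through $0$, and cutting the isotopy off away from
the origin, gives the move.
\end{proof}

\subsection{Plats}

Number the positions of four strands on the cylinder by the integers modulo
$4$, in order of increasing $\theta$. Let $\s_i$ be the crossing of positions
$i$ and $i+1$. Let $C_j$ be the \emph{cap} formed by two left cusps, joining
$j$ to $j+1$ and $j+2$ to $j+3$. It depends only on the parity of $j$. Let
$C_j^*$ be its mirror image. A \emph{plat} is a front $C_j\,w\,C_k^*$, where
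$w$ is a word in the $\s_i$, with no inverses.

The Legendrian link is unchanged if we shift all indices, read the plat
backwards, or apply the braid relations
\[
\s_i\s_{i+2}=\s_{i+2}\s_i,\qquad \s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1}.
\]
Here are the remaining rewriting rules.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item In $\s_i\s_{i+1}\s_{i+2}$, respectively $\s_i\s_{i-1}\s_{i-2}$, the
strand that passes the other three may be replaced by a $Z$-shaped,
respectively $S$-shaped, zigzag crossing nothing. So a plat containing either
word is a stabilization of a plat with three fewer crossings.
\item $C_{j+1}\s_j\s_{j\pm1}=C_j$.
\item $C_j\s_{j+1}=C_j\s_{j-1}$.
\item A plat beginning with $C_j\s_j$ is a stabilization of a plat with one
fewer crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is a case of Lemma~\ref{lem:axis}(1). In (2), a branch of one cusp
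crosses both branches of the other. A second Reidemeister move leaves two
nested cusps, and Lemma~\ref{lem:axis}(2), applied to the outer one, gives
$C_j$. By (2),
\[
C_j\s_{j+1}=C_{j+1}\s_j\s_{j-1}\s_{j+1}=C_{j+1}\s_j\s_{j+1}\s_{j-1}
=C_j\s_{j-1},
\]
which is (3). For (4), apply (1) to
$C_j\s_j=C_{j+1}\s_{j+2}\s_{j+1}\s_j$.
\end{proof}

A plat has \emph{pattern} $(a_1,\dots,a_k)$ if it is
$C_1\,w_1\cdots w_k\,C_k^*$, where $w_i$ is a word of length $a_i$ in
$\s_{i-1}$ and $\s_{i+1}$. The half twists $\s_i$ and $\s_{i+2}$ act alike on
isotopy classes of essential curves in the four-punctured sphere, and hence
on rational tangles. So such a plat is smoothly isotopic to the usual
four-plat $\s_2^{a_1}\s_1^{a_2}\s_2^{a_3}\cdots$. This is the two-bridge link
with fraction
\[
[a_1,\dots,a_k]=a_1-1/[a_2,\dots,a_k],
\]
where $[3]=3$ gives the right-handed trefoil.

By Schubert's theorem \cite{Sch}, \cite[Chapter~12]{BZ}, reduced fractions
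$\alpha/\beta$ and $\alpha'/\beta'$ with positive numerators give isotopic
knots exactly when $\alpha=\alpha'$ and
$\beta'\equiv\beta^{\pm1}\pmod\alpha$. A rational number greater than $1$ has
a unique expansion with all $a_i\ge2$, and reversing the expansion inverts
$\beta$ modulo $\alpha$. Thus \emph{a nontrivial two-bridge knot has exactly
one pattern with all entries at least $2$, up to reversal.}

\subsection{Rulings and transverse invariants}

A \emph{ruling} of a planar front is a set of crossings, called switches,
whose smoothing decomposes the front into \emph{eyes}. An eye is a pair of
paths that run from a left cusp to a right cusp and meet nowhere else. The
two eyes at a switch must cut its vertical line in intervals that are nested
or have disjoint interiors.

If $\rot=0$, the branches of the front carry integer Maslov potentials, the
upper branch at each cusp exceeding the lower by $1$. The degree of a
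crossing is, up to sign, the difference of its two potentials. A ruling is
\emph{$\rho$-graded} if $\rho$ divides the degree of each switch.

\begin{theorem}[Chekanov and Pushkar \cite{CP}]\label{thm:CP}
For knots with $\rot=0$ and each $\rho\ge1$, the number of $\rho$-graded
rulings is a Legendrian isotopy invariant.
\end{theorem}

Positive transverse pushoff identifies transverse knots with Legendrian knots
modulo $\St_-$ \cite{EFM}. Under this identification $\ssl=\tb-\rot$, and
$\St_+$ is transverse stabilization.

\begin{theorem}[Ozsv\'ath and Stipsicz {\cite[Theorem~1.3]{OS}}]
\label{thm:OS}
For $n\ge1$, the knot $K_{-2n}$, called $E_{2n-1}$ in \cite{OS}, has at least
$\lceil(2n-1)/4\rceil=\lceil n/2\rceil$ distinct transverse representatives
with $\ssl=1$.
\end{theorem}

\section{Counting Legendrian Twist Knots}\label{sec:count}

We deduce Theorems~\ref{thm:main} and~\ref{thm:trans} from the following
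normal form, whose proof occupies Section~\ref{sec:norm}.

\begin{theorem}\label{thm:normal}
Let $K$ be the two-bridge knot with fraction $[a_1,\dots,a_k]$, where all
$a_i\ge2$. Every Legendrian representative of $K$ is obtained by zero or more
stabilizations from a plat with pattern $(a_1,\dots,a_k)$.
\end{theorem}

The unknot is covered by \cite{EF}, so assume $m\ne0,-1$. If $m\ge1$, then
$m+\frac12=[m+1,2]$. If $m=-N-2$ with $N\ge0$, then $m+\frac12$ gives the
same knot as $(2N+3)/(2N+1)=[2,\dots,2,3]$, with $N$ twos. In both cases
$K_m$ has the pattern
\[
(c+1,\underbrace{2,\dots,2}_{N}),\qquad
(c,N)=\begin{cases}(m,1)&m\ge1,\\(2,-m-2)&m\le-2.\end{cases}
\]

We now redraw these plats in the plane. Group the four strands into two
\emph{couples} of adjacent strands. The letter $Z$ on a couple is the tangle
in which the upper strand zigzags down across the lower. In the letter $S$,
the lower strand zigzags up across the upper. Put $\bar Z=S$ and $\bar S=Z$.
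For words $u,v$ in these letters, let $F(u,v)$ be the planar front that
begins with $C_1\s_2^c$, continues with $u$ on the lower couple $\{1,2\}$ and
$v$ on the upper couple $\{3,4\}$, and ends with $\s_2C_1^*$. See
Figure~\ref{fig:F}. Letters on different couples slide past each other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.95,yscale=.6,thick,line join=round]
\foreach \h in {1,3}{
 \draw (1,\h) to[out=180,in=0] (0,\h+.5) to[out=0,in=180] (1,\h+1);
 \draw (10,\h) to[out=0,in=180] (11,\h+.5) to[out=180,in=0] (10,\h+1);}
\foreach \a in {1,2,9}{
 \draw (\a,2) to[out=0,in=180] (\a+1,3);
 \draw (\a,3) to[out=0,in=180] (\a+1,2);}
\draw (1,4)--(10,4) (3,3)--(9,3) (1,1)--(3,1) (9,1)--(10,1);
\draw (3,2)--(5,2) to[out=180,in=0] (4,1)--(6,1);
\draw (3,1) to[out=0,in=180] (3.8,1.5)--(5.2,1.5) to[out=0,in=180] (6,2);
\draw (6,1)--(8,1) to[out=180,in=0] (7,2)--(9,2);
\draw (6,2) to[out=0,in=180] (6.8,1.5)--(8.2,1.5) to[out=0,in=180] (9,1);
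\node at (4.5,.3) {$Z$}; \node at (7.5,.3) {$S$};
\end{tikzpicture}
\caption{The front $F(ZS,\emptyset)$ with $c=2$.}
\label{fig:F}
\end{figure}

\begin{lemma}\label{lem:planar}
Up to Legendrian isotopy, the plats with pattern $(c+1,2,\dots,2)$ are
exactly the fronts $F(u,v)$ with $N$ letters in total.
\end{lemma}

\begin{proof}
If the couples occupy $\{i-1,i\}$ and $\{i+1,i+2\}$, then in
$\s_i\s_{i\pm1}$ one strand passes the other couple.
Lemma~\ref{lem:axis}(1) sends it the other way around the cylinder, across
its partner:
\begin{equation}\label{eq:letters}
\s_i\s_{i+1}=Z\text{ on }\{i-1,i\},\qquad
\s_i\s_{i-1}=S\text{ on }\{i+1,i+2\}.
\end{equation}
In the numbering of the plat, the couples afterwards occupy $\{i,i+1\}$ and
$\{i+2,i+3\}$.

Cut the word of the plat into $c$ single crossings, $N$ pairs, and one last
crossing. Each pair has the form $\s_i\s_{i\pm1}$. It is followed by a
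crossing with the parity of $i+1$, which again joins the two couples. So
\eqref{eq:letters} turns the pairs into $N$ letters. The other $c+1$
crossings join the two couples. Each commutes past its neighbors to reach a
cap, so Lemma~\ref{lem:rules}(3) lets us put it in either of the two gaps
between the couples. Putting them all in one gap gives $F(u,v)$. These steps
are reversible.
\end{proof}

\begin{lemma}\label{lem:moves}
The following hold for unoriented fronts, where $X$ is $S$ or $Z$.
\begin{enumerate}
\item $F(u,v)=F(v,u)$.
\item $F(uX,v)=F(u,v\bar X)$ and $F(Xu,v)=F(u,\bar Xv)$.
\item $ZZ$ on one couple may be exchanged for $SS$ on the other.
\item The letter $S$, with a $Z$-shaped zigzag added to the strand entering
on top, equals the letter $Z$, with an $S$-shaped zigzag added to the strand
entering at the bottom.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), rotate the cylinder by $\pi$ and return the $c+1$ crossings to their
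gap. For (2), write the last letter as $\s_i\s_{i\pm1}$. Its second crossing
commutes with the last crossing of the plat, so the mirror image of
Lemma~\ref{lem:rules}(3) changes it to $\s_{i\mp1}$. Now apply
\eqref{eq:letters}. The left end is treated symmetrically. By
\eqref{eq:letters} and Lemma~\ref{lem:rules}(1), items (3) and (4) are the
identities
\[
(\s_2\s_3)(\s_1\s_2)=(\s_2\s_1)(\s_3\s_2),\qquad
(\s_1\s_2\s_3)(\s_2\s_1)=(\s_1\s_2)(\s_3\s_2\s_1).\qedhere
\]
\end{proof}

Item (4) goes back to \cite{EFM}. By (2) we may take $v=\emptyset$.

Suppose that $c$ is even. The two strands of each couple are then joined
through the left end of the front, so they point in opposite directions. For
$\e=\pm1$, let $F_\e(u)$ be $F(u,\emptyset)$, oriented so that just before
$u$ the upper strand of the lower couple has direction $\e$, where $+1$ means
rightward. Just before the $j$th letter this direction is $(-1)^{j-1}\e$. We
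call it the \emph{sign} of that letter. Let $\bar u$ be $u$ read backwards
with $S$ and $Z$ interchanged.

\begin{lemma}\label{lem:oriented}
Let $c$ be even, and consider words with $N$ letters.
\begin{enumerate}
\item $F_\e(Xu)=F_{-\e}(uX)$.
\item Exchanging two letters that are two places apart preserves $F_\e(u)$.
\item $F_\e(u)=F_{\e'}(\bar u)$, where $\e'=(-1)^{N-1}\e$. Corresponding
letters have the same sign.
\item Changing a letter of sign $\pm$ from $Z$ to $S$ preserves
$\St_\pm F_\e(u)$.
\item $\tb F_\e(u)=(-1)^Nc-1$ and $\rot F_\e(u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $F(Xu,\emptyset)=F(u,\bar X)=F(uX,\emptyset)$. The stretch of the
lower couple carrying $u$ keeps its orientation throughout, even if $u$ is
empty.

(2) A block $ZZ$ or $SS$ can be moved to the other couple, slid along, and
moved back. Hence $ZZS=SZZ$ and $SSZ=ZSS$.

(3) The right end $\s_2C_1^*$ joins the upper strands of the two couples. So
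the upper strand of the upper couple has direction $-(-1)^N\e=\e'$. Move the
letters around the right end one at a time, and then exchange the couples.
The $j$th letter arrives in place $N+1-j$, with sign
$(-1)^{N-j}\e'=(-1)^{j-1}\e$.

(4) A zigzag is a positive stabilization when it is traversed downward. For
a positive letter both zigzags in Lemma~\ref{lem:moves}(4) are traversed
downward, and for a negative letter both are traversed upward.

(5) A crossing of a front is positive exactly when its branches point in the
same horizontal direction. With the directions found in (3), the first $c$
crossings have sign $(-1)^N$ and the other $N+1$ are positive. There are
$N+2$ right cusps, which gives $\tb$. By (4), $\rot F_\e(u)$ is independent
of $u$. By (1), or by (3) if $N=0$, it is also independent of $\e$. Since
reversing the orientation negates it, it vanishes.
\end{proof}

\begin{lemma}\label{lem:ruling}
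Let $c=2$ and $N\ge1$. Let $D$ be the number of $S$'s in $u$ minus the number
of $Z$'s. Then $|D|$ is a Legendrian isotopy invariant of $F(u,\emptyset)$.
\end{lemma}

\begin{proof}
The middle branch of a zigzag is the upper branch at one cusp and the lower
branch at the other, so it is not a path of an eye. Hence a ruling switches
the crossing in each letter. It follows that each couple bounds an eye just
before and just after $u$. So the last crossing is a switch, and of the first
two crossings either both or neither are switches. Both choices give rulings.

Give the strands of the lower couple the potentials $(0,1)$ at the left. Each
$S$ raises this pair by $1$ and each $Z$ lowers it by $1$, and their crossings
have degree $0$. The right cusps then force the potentials $(D+1,D+2)$ on the
upper couple. Thus the last crossing has degree $0$ and the first two have
degree $\pm D$. There are two $\rho$-graded rulings if $\rho$ divides $D$,
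and one otherwise. Apply Theorem~\ref{thm:CP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:normal} and Lemmas~\ref{lem:planar} and~\ref{lem:moves},
every representative of $K_m$ is obtained by stabilizing some
$F(u,\emptyset)$ zero or more times. In each case below these fronts all have
the same $\tb$, so they are exactly the representatives with maximal $\tb$.
For even $c$, Lemma~\ref{lem:oriented}(5) gives the stated invariants.

\smallskip
\emph{Case 1: $c$ is odd}, so $m\ge1$ is odd and $N=1$. There is one
unoriented knot, since $F(Z,\emptyset)=F(\emptyset,S)=F(S,\emptyset)$. Orient
$F(Z,\emptyset)$ and $F(S,\emptyset)$ so that both strands of the lower couple
point right and both strands of the upper couple point left. Call the results
$\Lambda_+$ and $\Lambda_-$. All $m+2$ crossings are negative and there are
three right cusps, so $\tb=-m-5$. Lemma~\ref{lem:moves}(4) says that
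$\St_-\Lambda_+=\St_+\Lambda_-$. Hence $\rot\Lambda_+=\rot\Lambda_-+2$. The
two knots agree up to orientation, so $\rot\Lambda_\pm=\pm1$. This proves (2).

\smallskip
\emph{Case 2: $c$ is even and $N$ is odd}, so $m\ge2$ is even or $m\le-3$ is
odd. Applying Lemma~\ref{lem:oriented}(1) $N$ times gives $F_+(u)=F_-(u)$.
Since $N$ is odd, cyclic shifts and exchanges at distance two generate all
permutations of the letters. So the class depends only on $D$, and by
Lemma~\ref{lem:oriented}(3) only on $|D|\in\{1,3,\dots,N\}$. For $m\ge2$ we
have $N=1$ and a single class, as claimed in (1).

For $m=-2n-1$ we have $N=2n-1$, and the $n$ classes are distinct by
Lemma~\ref{lem:ruling}. As $F_+(u)=F_-(u)$, any letter may be given either
sign. By Lemma~\ref{lem:oriented}(4), all the classes therefore agree after
$\St_+$, and also after $\St_-$. This proves (3).

\smallskip
\emph{Case 3: $c=2$ and $N=2n-2$}, so $m=-2n$. There are $n-1$ letters of each
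sign. Let $D_\pm$ be the number of $S$'s minus the number of $Z$'s among the
letters of sign $\pm$. Each of $D_+,D_-$ takes the $n$ values
$1-n,3-n,\dots,n-1$. Since $N$ is even, Lemma~\ref{lem:oriented}(1) preserves
the sign of every letter. Using it, or Lemma~\ref{lem:oriented}(3) if $N=0$,
we may take $\e=+1$. By Lemma~\ref{lem:oriented}(2) the class then depends
only on $(D_+,D_-)$. Call it $\Lambda(D_+,D_-)$. Lemma~\ref{lem:oriented}(3)
gives
\begin{equation}\label{eq:sym}
\Lambda(D_+,D_-)=\Lambda(-D_+,-D_-).
\end{equation}
By Lemma~\ref{lem:oriented}(4), $\St_-\Lambda(D_+,D_-)$ depends only on
$|D_+|$, and $\St_+\Lambda(D_+,D_-)$ only on $|D_-|$. Since stabilizations
commute, all the classes agree after $\St_+\St_-$.

A representative with $\tb-\rot=1$ is obtained from some $\Lambda(D_+,D_-)$ by
negative stabilizations alone. So every transverse representative with
$\ssl=1$ is the pushoff of some $\Lambda(D_+,D_-)$, and is determined by
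$|D_+|$. There are only $\lceil n/2\rceil$ values of $|D_+|$, so by
Theorem~\ref{thm:OS} they all give different pushoffs. Thus $|D_+|$ is an
invariant that survives any number of negative stabilizations. Reversing the
orientation exchanges $D_+$ with $D_-$ and $\St_+$ with $\St_-$, so $|D_-|$ is
an invariant that survives positive stabilizations.

For $n>1$, Lemma~\ref{lem:ruling} shows that $|D_++D_-|$ is also an invariant
of $\Lambda(D_+,D_-)$. These three absolute values determine $(D_+,D_-)$ up to
an overall sign. So \eqref{eq:sym} is the only relation, and there are
$\lceil n^2/2\rceil$ classes. This proves (4), and also (1) for $m=-2$.

\smallskip
Finally, for $m\le-4$ we have found distinct knots with equal classical
invariants. For $m\ge-3$ there is either one knot with maximal $\tb$, or the
pair $\Lambda_\pm$. If $\St_+^a\St_-^b\Lambda_+$ and
$\St_+^{a'}\St_-^{b'}\Lambda_-$ have equal invariants, then $a'=a+1$ and
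$b=b'+1$, so they agree by (2). Hence these knot types are Legendrian simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Take the classes in Theorem~\ref{thm:main} modulo $\St_-$ and use
$\ssl=\tb-\rot$. The case $m=-1$ is the same as $m=0$.
\end{proof}

\section{Normalizing Two-Bridge Fronts}\label{sec:norm}

It remains to prove Theorems~\ref{thm:normal} and~\ref{thm:twobridge}. We
describe the region between two bridge balls, then the balls themselves, and
then simplify the resulting plat.

\subsection{The region between the balls}

Call a sphere \emph{adapted} to a collection of Legendrian strands if some
contact vector field is transverse to the sphere and tangent to the strands
near it. The strands then meet the sphere in \emph{marked points} on its
dividing curve $\Gamma$. The model is a level set of $t$ with horizontal
strands.

By Giroux flexibility, an invariant neighborhood of any adapted sphere can be
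identified with that of the model. The identification is unique up to isotopy
and cyclic renumbering of the strands. Indeed, invariant contact structures
with a given signed dividing set form a contractible space \cite{Gi91}, and an
orientation-preserving diffeomorphism of the sphere that preserves each
hemisphere and the set of marked points is isotopic, through such maps, to a
rotation. So gluing along adapted spheres amounts to concatenating fronts on
the cylinder.

A \emph{layer} is a region of $S^3$ between two adapted spheres, together with
Legendrian strands that are smoothly a product,
$\{\text{points}\}\times[0,1]\subset S^2\times[0,1]$. We consider layers up to
contactomorphism and up to moving their boundaries through adapted spheres.

\begin{proposition}\label{prop:layer}
Every layer is given by a front on the cylinder with no cusps.
\end{proposition}

\begin{proof}
Take standard neighborhoods of the strands, ruled by Legendrian meridians,
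and arrange that the boundary spheres meet them in meridian disks.
Theorem~\ref{thm:bypass} applies to the complement of these neighborhoods. So
every layer is a stack of bypass layers, each attached to an adapted sphere
away from the marked points. It suffices to treat one such layer.

Let its attaching arc meet $\Gamma$ in $q_1,q_2,q_3$, labeled so that the half
$q_1q_2$ lies in the positive hemisphere and $q_2q_3$ in the negative one. The
hemispheres are disks, so the arc is determined by these three points. One of
their two cyclic orders on $\Gamma$ produces three dividing curves, which
tightness forbids. The points cut $\Gamma$ into three intervals. Say the
bypass has \emph{type} $(k,l)$ if the interval from $q_1$ to $q_2$ contains
$k$ marked points and the interval from $q_2$ to $q_3$ contains $l$. The type
and the number of strands determine the layer, up to cyclic renumbering. If
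$kl=0$, the bypass is trivial and the layer has horizontal strands.

\smallskip
\emph{Type $(1,1)$ is a single crossing.} Rather than draw this bypass, we
identify it by counting. Given two strands of a layer, erase the others and
close these two with a cusp in each complementary ball. The result is a
Legendrian unknot $U$, well defined by Lemma~\ref{lem:axis}(2). Put
\[
d=-1-\tb(U).
\]
By Bennequin's inequality, $d\ge0$. As a framed arc, a closing cusp is
determined by the dividing curve of its sphere. A Dehn twist of that curve
about the circle separating the two marked points changes the framing by one.
So $d$ is, up to a universal sign, the number of such Dehn twists by which the
dividing sets at the two ends differ, and it adds under stacking.

Consider a bypass of type $(k,l)$. If one strand is taken from the group of
$k$ and one from the group of $l$, the attaching arc runs once around the
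twice-punctured sphere. The bypass then changes the dividing set by one Dehn
twist, so $d=1$. For any other pair the bypass becomes trivial, so $d=0$. The
sum of $d$ over all pairs is therefore $kl$.

Now take the layer whose front is a single crossing, with any number of other
strands. The crossing pair closes up to a front with one negative crossing
and one right cusp, so it has $\tb=-2$ and $d=1$. All other pairs have $d=0$.
When this layer is decomposed into bypasses, the products $kl$ must add up to
$1$. So there is exactly one nontrivial bypass. It has type $(1,1)$, and its
two groups are the two strands that cross. This proves the assertion.

\smallskip
\emph{The general type.} Let $k,l\ge1$. Slide each of the two groups along
$\Gamma$ into a small disk about one of its points. The bypass is attached
outside the invariant tubes over these disks. So the layer is obtained from
one of type $(1,1)$ by replacing the two crossing strands with $k$ and $l$
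parallel Legendrian copies. In a front, parallel copies are small translates
in $\theta$. The front thus consists of $k$ parallel strands crossing $l$
parallel strands, and has no cusps.
\end{proof}

\subsection{The bridge balls}

\begin{proposition}\label{prop:plat}
Every Legendrian two-bridge knot $\Lambda$ is Legendrian isotopic to a plat.
\end{proposition}

\begin{proof}
A ball with a trivial two-string tangle is a regular neighborhood of an arc
joining the two strings. So there are disjoint arcs $\tau_0,\tau_1$, meeting
$\Lambda$ only at their ends, such that $\Lambda$ is a four-strand product in
the complement of their regular neighborhoods. This property is preserved by
isotopy of the arcs. We may therefore take them to be Legendrian, and not
tangent to $\Lambda$.

Let $\tau$ be one of them. Choose a contact chart near $\tau$, with the form
of Section~\ref{sub:cyl}, in which $\tau$ is the segment $[-1,1]$ of the
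$x$-axis. With $z'=z+xy$ the form is $dz'-2y\,dx$, so
\[
g_\lambda(x,y,z')=(x,\lambda y,\lambda z')
\]
is a contactomorphism. Near the ends of $\tau$, the knot has the form
$x=\pm1+O(y)$, $z'=O(y^2)$. As $\lambda\to\infty$, the images of these two
pieces converge smoothly on compact sets to the lines $x=\pm1$, $z'=0$. These
are the lines $\ell_{\pm1}$ from the proof of Lemma~\ref{lem:axis}. Their
fronts are two left cusps, at $t=0$, on opposite sides of the cylinder.

Fix a small $t_0>0$. The ball $B=\{t\le t_0\}$ is a convex subset of $\R^3$.
It contains $\tau$ and meets $\ell_{\pm1}$ in two segments. For large
$\lambda$, the ball $g_\lambda^{-1}(B)$ is therefore a thin regular
neighborhood of $\tau$ in the pair $(S^3,\Lambda)$, and the front of
$g_\lambda(\Lambda)\cap B$ is a cap. A local Legendrian isotopy makes its four
ends horizontal near $t=t_0$, so that the boundary sphere is adapted.

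Do this for $\tau_0$ and $\tau_1$. The region between the two balls is a
layer. By Proposition~\ref{prop:layer}, some contactomorphism of $S^3$ takes
$\Lambda$ to a plat, and by Eliashberg's theorem the two are Legendrian
isotopic.
\end{proof}

\subsection{Shortening the plat}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\Lambda$ represent $K$. Among the plats from which $\Lambda$ is obtained
by zero or more stabilizations, choose one with the fewest crossings. Such
plats exist by Proposition~\ref{prop:plat}. Since $K$ is nontrivial, there are
at least two crossings. Divide the word into \emph{syllables}, the maximal
subwords whose indices have a single parity.

By Lemma~\ref{lem:rules}(4), the first syllable has parity opposite to the
left cap. By Lemma~\ref{lem:rules}(2), it has length at least $2$. The same
holds at the right end.

Suppose an interior syllable has length $1$. Together with its two
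neighboring crossings it forms either one of the words in
Lemma~\ref{lem:rules}(1), contradicting minimality, or, after a shift of
indices,
\[
\Delta=\s_1\s_2\s_1=\s_2\s_1\s_2 .
\]
Using $\Delta\s_1=\s_2\Delta$ and $\Delta\s_2=\s_1\Delta$, move $\Delta$ to
the right until it meets $\s_3$, $\s_0$, or the cap. In the first two cases
Lemma~\ref{lem:rules}(1) applies, because
\[
\Delta\s_3=(\s_1\s_2\s_3)\s_1,\qquad \Delta\s_0=(\s_2\s_1\s_0)\s_2 .
\]
In the third case, one of the two spellings of $\Delta$ ends in a crossing
with the parity of the cap, and the mirror image of Lemma~\ref{lem:rules}(4)
applies. Each case contradicts minimality.

After a shift of indices, the plat therefore has a pattern with all entries
at least $2$. By Schubert's theorem this pattern is $(a_1,\dots,a_k)$ or its
reverse. In the latter case, read the plat backwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twobridge}]
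The unknot is covered by \cite{EF}. By Theorem~\ref{thm:normal}, it suffices
to show that the pattern of a plat representing a knot determines its $\tb$.
The cylinder $p=0$ is the punctured plane $z=0$, so a front on it is an
ordinary knot diagram, and the $\tb$ of a plat is its writhe minus $2$.

There are three ways to split the four positions into two pairs, and $\s_i$
and $\s_{i+2}$ permute these splittings in the same way. At a given level, the
arcs of the knot to the left define one splitting, and the arcs to the right
define another. Both depend only on the pattern. Grouping the strands by
direction must give the third splitting. A crossing $\s_i$ or $\s_{i+2}$ at
that level is positive exactly when this third splitting is
$\{i,i+1\},\{i+2,i+3\}$. So the writhe depends only on the pattern.
\end{proof}

\end{document}
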